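\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Online Edge Coloring at the Speed of Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm edge-colors an $n$-vertex graph of maximum degree $\Delta$ online with $2\Delta-1$ colors, in $O(\log\Delta)$ time per edge. Blikstad, Svensson, Vintan and Wajc [FOCS'25] showed that $(1+o(1))\Delta$ colors suffice deterministically when $\Delta=\omega(\log n)$, and with randomization when $\Delta=\omega(\sqrt{\log n})$. Both thresholds are sharp. Their deterministic algorithm comes from a game-tree argument and has no useful bound on its running time.

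We show that near-optimal online edge coloring is as fast as greedy. For every fixed $\eps>0$, we give an explicit \emph{deterministic} online $(1+\eps)\Delta$-edge-coloring algorithm with $O(\log\Delta)$ \emph{worst-case time per edge}, for all $\Delta\ge C_\eps\log n$. It consults only the two endpoints of the arriving edge. A randomized version has the same running time for all $\Delta\ge C_\eps\sqrt{\log n}$, and another uses only $\widetilde O(n\sqrt\Delta)$ memory. The method is elementary: it runs greedy inside blocks of colors, scheduled so that a block that is nearly full at one endpoint is nearly empty at the other.
\end{abstract}

\section{Introduction}

In online edge coloring, the edges of an $n$-vertex graph of maximum degree $\Delta$ arrive in adversarial order. Each must at once receive a permanent color, different from the colors of adjacent edges. Offline, $\Delta+1$ colors suffice \cite{Viz64}. Online, the greedy algorithm uses $2\Delta-1$ colors. It is deterministic, looks only at the endpoints of the new edge, and can be implemented in $O(\log\Delta)$ worst-case time per edge \cite{BCHN18}.

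Bar-Noy, Motwani and Naor \cite{BMN92} proved that greedy is optimal among deterministic algorithms for small enough $\Delta=O(\log n)$, and among randomized ones for small enough $\Delta=O(\sqrt{\log n})$. They conjectured that randomized algorithms need only $(1+o(1))\Delta$ colors when $\Delta=\omega(\log n)$. After progress in \cite{CPW19,SW21,KLSST22}, Blikstad, Svensson, Vintan and Wajc proved the conjecture \cite{BSVW24}. Deterministic improvements over greedy followed for dense graphs \cite{DGS25} and for one-sided bipartite arrivals \cite{BSVW25a}. Finally, \cite{BSVW25b} obtained $(1+o(1))\Delta$ colors above both thresholds of \cite{BMN92}.

These three deterministic results are existence theorems. Each gives a randomized algorithm that withstands an adaptive adversary and then invokes the reduction of \cite{BBKTW94}, which evaluates the game tree of all possible futures. The analysis of \cite{BSVW25b} also controls a quantity for every \emph{pair} of vertices, since any pair may be the next edge. One arrival changes $\Theta(n)$ of these quantities, so even tracking them is slow. (Blikstad, Maus and de Vos \cite{BMV26} give deterministic distributed algorithms with few colors, but there the whole graph is present from the start.)

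Fast algorithms are known when edges may be recolored. Randomized dynamic algorithms maintain $(1+\eps)\Delta$ colors in polylogarithmic or constant update time \cite{DHZ19,BCPS24}; see also \cite{GP26}. Christiansen's deterministic algorithm has amortized update time $2^{\widetilde O(\sqrt{\log n})}$ \cite{Chr26}. We are not aware of an earlier deterministic online algorithm that beats greedy in polylogarithmic time per edge. We show that one can have the determinism, locality and speed of greedy together with a near-optimal number of colors.

\subsection{Our Results}

In the three statements below, $\eps>0$ is any fixed constant. Our main result is the following.

\begin{result}[Deterministic Online Edge Coloring; see Theorem~\ref{thm:det}]\label{res:det}
There is a deterministic online $(1+\eps)\Delta$-edge-coloring algorithm with $O(\log\Delta)$ worst-case time per edge, for graphs with known maximum degree $\Delta\ge C_\eps\log n$.
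\end{result}

The degree threshold is optimal up to the constant $C_\eps$ \cite{BMN92}, and the time matches that of greedy. For variable $\eps$ the time is $\poly(1/\eps)\log n$. Letting $\eps$ tend to zero slowly thus gives $(1+o(1))\Delta$ colors in $O(\log^{1.01}n)$ time per edge, for every $\Delta=\omega(\log n)$. The color bound extends to multigraphs of edge multiplicity $o(\Delta)$.

Replacing one subroutine gives the same speed down to the randomized threshold.

\begin{result}[Randomized Online Edge Coloring; see Theorem~\ref{thm:rand}]\label{res:rand}
There is a randomized online $(1+\eps)\Delta$-edge-coloring algorithm with $O(\log\Delta)$ worst-case time per edge, for graphs with known maximum degree $\Delta\ge C_\eps\sqrt{\log n}$.
\end{result}

The method also lets a vertex forget almost all of its edges.

\begin{result}[Low-Memory Online Edge Coloring; see Theorem~\ref{thm:mem}]\label{res:mem}
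There is a randomized online $(1+\eps)\Delta$-edge-coloring algorithm with $\widetilde O(n\sqrt\Delta)$ memory and $O(\log n)$ time per edge, for graphs with known maximum degree $\Delta\ge C_\eps\log^2n$.
\end{result}

Ghosh and Stoeckl \cite{GS24} obtained $O(\Delta)$ colors online with this much memory.

The thresholds in Results~\ref{res:det} and~\ref{res:rand} are those of \cite{BSVW25b}. What is new is that explicit, fast algorithms attain them, with short proofs that use no earlier online edge coloring theorem. We do not improve the lower-order term. Our deterministic bound is $\Delta+O(\Delta^{39/40}\log^{1/40}n)$, against $\Delta+O(\Delta^{15/16}\log^{1/16}n)$ in \cite{BSVW25b}. Our method also says nothing about multiplicities of order $\Delta$.

\subsection{Technical Overview}

Greedy needs $2\Delta-1$ colors because the colors used at two vertices may be disjoint. The algorithms of \cite{BSVW24,BSVW25b} prevent this by controlling the correlations between vertices. We allow the sets of used colors to be arbitrary inside blocks of the palette, and control only their \emph{sizes}.

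\paragraph{Complementary stages.} If a block is less than $90\%$ used at $u$ and less than $10\%$ used at $v$, then it has a color free at both. So greedy can fill a block almost completely at $u$, provided the late edges of $u$ in that block go to vertices that have just started on it.

To arrange this, each vertex works through the blocks on its own staggered schedule. At any moment a small fraction of the blocks are \emph{active} at the vertex, spread evenly over \emph{stages} $1,\dots,J$. A block takes at most $b$ edges of the vertex per stage and has $(J+1)b$ colors.

\begin{center}
\fbox{\parbox{0.88\textwidth}{When $\{u,v\}$ arrives, select a block whose stages at $u$ and $v$ sum to $J+1$, and color the edge greedily inside that block.}}
\end{center}

The map $j\mapsto J+1-j$ preserves the uniform distribution on stages. Hence all stages can be fed at the same rate, whatever the current degrees of the endpoints. It remains to make the selections balanced, so that no stage receives more than $b$ edges. With random schedules this follows from a Chernoff bound, which gives Result~\ref{res:mem}.

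\paragraph{Removing the randomness.} The blocks that an edge may select, its \emph{options}, depend only on the schedules and degrees of its endpoints. They do not depend on earlier coloring decisions, so errors do not propagate through the graph. We fix almost three-wise independent schedules on $B=O_\eps(\log n)$ blocks. A second-moment calculation shows that the options of \emph{every} large set of edges at a vertex cover its active blocks nearly evenly. A potential function then rounds the uniform distribution over options to a single choice. Both steps need only $\Delta\ge C_\eps\log n$.

\paragraph{Sources of the tools.} Giving each vertex a private sequence of sub-palettes is an idea from low-memory edge coloring \cite{GS24} (see also \cite{SB24}), where it costs a constant factor in the number of colors. Pairing complementary stages is what removes this factor. The deterministic rounding is a variant of Spencer's exponential potential \cite{Spe77}. The randomized rounding gives priority to unlucky vertices and shows that few of them lie in any neighborhood, an idea taken from \cite{BSVW25b}.

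\paragraph{Paper outline.} Section~\ref{sec:prelim} fixes the model and collects standard tools. Section~\ref{sec:det} proves Result~\ref{res:det}, and Section~\ref{sec:rand} proves Results~\ref{res:rand} and~\ref{res:mem}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem statement.} The vertex set is $\{0,\dots,n-1\}$, with $n\ge3$. The algorithm knows $n$ and an upper bound $\Delta$ on the degrees. Graphs are simple unless called multigraphs, and multigraphs have no loops. Logarithms are natural unless a base is given.

We use the word RAM with $\Theta(\log(n\Delta))$-bit words and memory initialized to zero. Randomized algorithms can draw a uniform integer from a given range in unit time. They face an \emph{oblivious} adversary, which fixes the graph and the order in advance.

The following implementation of the pigeonhole principle is essentially that of \cite{BCHN18}.

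\begin{lemma}[Greedy Step]\label{lem:greedy}
A set $S\subseteq\{0,\dots,K-1\}$ can be stored in $O(|S|+1)$ words with $O(\log K)$-time insertions and deletions. Given two such sets $S,S'$ and an interval $I$ with $|S\cap I|+|S'\cap I|<|I|$, an element of $I\setminus(S\cup S')$ can be found in $O(\log K)$ time.
\end{lemma}
\begin{proof}
Store each set in a compressed binary trie with subtree sizes. The interval $I$ is a disjoint union of $O(\log K)$ dyadic intervals, which hang off two root-to-leaf paths. One of them satisfies the inequality. If a dyadic interval of length more than one satisfies it, so does one of its halves. Descend in both tries until a single element remains.
\end{proof}

\subsection{Small-Bias Sets and Concentration}

A multiset $S$ of vectors in $\F_2^k$ is \emph{$\gamma$-biased} if $|\mathbb E_{s\in S}(-1)^{\langle a,s\rangle}|\le\gamma$ for every nonzero $a\in\F_2^k$. These sets were introduced by Naor and Naor \cite{NN93}.

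\begin{lemma}[\cite{ABNNR92}; see also \cite{TaS17}]\label{lem:bias}
A $\gamma$-biased multiset in $\F_2^k$ of size $O(k/\gamma^3)$ can be constructed deterministically in time $\poly(k/\gamma)$.
\end{lemma}

Section~\ref{sec:rand} uses two tail bounds. By Azuma's inequality, a martingale that starts at $0$ and has at most $T$ steps, each of absolute value at most $A$, ends at a value of at least $z>0$ with probability at most $\exp(-z^2/(2TA^2))$. By Chernoff's bound, for $0<\eps\le1$, a sum of independent indicators with mean at most $m$ exceeds $(1+\eps)m$ with probability at most $\exp(-\eps^2m/3)$.

\section{Deterministic Online Edge Coloring}\label{sec:det}

\begin{theorem}\label{thm:det}
There is an absolute constant $C$ such that the following holds for all $\eps\in(0,1)$ and $\Delta\ge C\eps^{-40}\log n$. A deterministic online algorithm edge-colors every $n$-vertex multigraph of maximum degree at most $\Delta$ and multiplicity at most $\eps^9\Delta/C$ using at most $(1+\eps)\Delta$ colors.
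\begin{enumerate}
\item[(a)] After $\poly(\eps^{-1}\log n)$ preprocessing time, it takes $\poly(1/\eps)\log n+O(\log\Delta)$ worst-case time per edge and $O(\eps\Delta)$ words per vertex.
\item[(b)] For fixed $\eps$ and simple graphs, a variant takes $O(\log\Delta)$ worst-case time per edge, after $\sqrt n\cdot\poly(\log n)$ preprocessing time.
\end{enumerate}
To color an edge, both versions access only the memory of its endpoints and read-only tables.
\end{theorem}

In all proofs we assume that $\eps=1/J$, where $J\ge16$ is a power of two, and show a bound of $(1+O(\eps))\Delta$ colors. Rescaling $\eps$ changes only the absolute constants.

\subsection{Blocks and Stages}\label{sec:blocks}

All our algorithms share the following framework. It has integer parameters $q\ge J^2$, $B$ and $b$. Put
\[
d:=\Big\lceil\frac{\Delta}{q-J}\Big\rceil,\qquad m:=\frac{qd}{JB}.
\]
The palette consists of $B$ \emph{blocks}, each an interval of $(J+1)b$ colors. Every vertex $v$ has a fixed \emph{phase} $\pi_v(\beta)\in\{0,\dots,q-1\}$ for every block $\beta$.

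\begin{definition}[Nodes, Stages and Options]
An edge that arrives when $v$ already has $i$ edges belongs to \emph{epoch} $s=\lfloor i/d\rfloor$ of $v$, so $0\le s<q-J$. We call the pair $x=(v,s)$ a \emph{node}. Thus every edge joins two nodes, and every node has at most $d$ edges.

For $j\in\{1,\dots,J\}$, block $\beta$ is in \emph{stage} $j$ at $x=(v,s)$ if $\pi_v(\beta)=s+J-j$. A block in one of these stages is \emph{active} at $x$, and $A_x$ denotes the set of active blocks.

A block is an \emph{option} of an edge $e$ joining nodes $x$ and $y$ if it is active at both and its two stages sum to $J+1$. The set of options is $O_e$.
\end{definition}

Each edge will be assigned to one of its options. Let $N_{x\beta}$ be the number of edges of node $x$ assigned to $\beta$ so far.

\begin{lemma}[Complementary Stages Lemma]\label{lem:stages}
Suppose that every edge is assigned on arrival to one of its options, and that $N_{x\beta}\le b$ always holds. Then every edge can be properly colored on arrival with a color of its block. This takes $O(\log(BJb))$ time per edge and $O(Jd)$ words per vertex.
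\end{lemma}
\begin{proof}
Let $\{u,v\}$ be assigned to $\beta$, which is in stage $j$ at $u$ and stage $J+1-j$ at $v$. The stage of a block increases by one with each epoch. So all edges of $u$ assigned to $\beta$ belong to its last $j$ epochs. There are at most $jb$ of them, including the new edge. Likewise, $v$ has at most $(J+1-j)b$. Hence the earlier edges of $u$ and $v$ in $\beta$ number at most $(J+1)b-2$ in total.

These edges are among the last $Jd$ edges of their respective vertices. Each vertex keeps the colors of its last $Jd$ edges in a queue and in the structure of Lemma~\ref{lem:greedy}, which then finds a free color of $\beta$.
\end{proof}

Our parameters will satisfy $q\le\eps\Delta/2$. Since $J/q\le\eps$, this gives $qd\le\Delta/(1-\eps)+q\le(1+2\eps)\Delta$. The number of colors is therefore
\begin{equation}\label{eq:colors}
B(J+1)b=\frac bm\,(1+\eps)\,qd\le\frac bm\,(1+\eps)(1+2\eps)\Delta .
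\end{equation}
So our task is to satisfy Lemma~\ref{lem:stages} with $b=(1+O(\eps))m$.

\subsection{The Algorithm}

Every vertex has a \emph{name} in $\F_2^\ell$. We say that the names are \emph{good} if
\begin{enumerate}
\item[(i)] the endpoints of each edge have different names, and
\item[(ii)] at each vertex, at most $\mu:=\lfloor\eps^9\Delta/8\rfloor$ edges lead to vertices with any one name.
\end{enumerate}
For Theorem~\ref{thm:det}, the name of a vertex is its binary representation and $\ell=\lceil\log_2n\rceil$. These names are good by the bound on multiplicities. Section~\ref{sec:rand} uses shorter names.

Set $q:=J^2$, $t:=\log_2q$ and $\gamma:=\eps^{11}/16$. Use Lemma~\ref{lem:bias} to construct a $\gamma$-biased multiset $T_1,\dots,T_B$ of $t\times(\ell+1)$ matrices over $\F_2$. Its size is $B=O(t\ell/\gamma^3)=O(\eps^{-34}\ell)$. Define
\[
\pi_v(\beta):=T_\beta\cdot\big(1,\mathrm{name}(v)\big)\in\F_2^t,
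\]
read as an integer in $\{0,\dots,q-1\}$.

\begin{definition}[Parameters]\label{def:par}
Let
\[
P:=\frac{BJ}{q^2},\quad M:=\lceil(1-3\eps)P\rceil,\quad b:=\lceil(1+6\eps)m\rceil,\quad \eta:=\gamma q^3=\frac{\eps^5}{16},\quad\lambda:=\frac{\eps^4}{32}.
\]
We assume that $\Delta\ge C_0\eps^{-40}\ell$ for a sufficiently large absolute constant $C_0$.
\end{definition}

Here $P$ is the typical number of options of an edge, and $m=d/(qP)$. Since $d\ge\eps^2\Delta$, the assumption on $\Delta$ gives $q\le\eps\Delta/2$ and
\begin{equation}\label{eq:large}
\eps m=d/B\ge1/\lambda .
\end{equation}
In particular, $b\le(1+7\eps)m$.

Algorithm~\ref{alg} \emph{offers} $M$ options to a selection rule. For each node $x$, a vector $D_x\in\mathbb R^B$ records how far the selections deviate from a uniform split among the offered blocks. A block $\beta$ is \emph{full} at $x$ if $N_{x\beta}=b$.

\begin{algorithm}[ht]
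\caption{Edge Coloring by Complementary Stages}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Initialization:} $N_{x\beta}=0$ and $D_{x\beta}=0$ when node $x$ first appears.
\For{each arriving edge $e$, joining nodes $x$ and $y$}
\State $O\gets$ the first $M$ blocks of $O_e$ that are full at neither $x$ nor $y$.\label{line:offer}
\State $\beta\gets\textsc{Select}(x,y,O)$.
\State Increment $N_{x\beta}$ and $N_{y\beta}$. Add $\one_{\{\beta\}}-\one_O/M$ to $D_x$ and to $D_y$.
\State Color $e$ with a color of $\beta$ that is free at both endpoints (Lemma~\ref{lem:stages}).
\EndFor
\end{algorithmic}
\end{algorithm}

To describe the selection rule, define
\[
h(z):=\begin{cases}0&z\le0,\\ \lambda z^2/2&0\le z\le1/\lambda,\\ z-1/(2\lambda)&z\ge1/\lambda,\end{cases}
\qquad \Psi_x:=\sum_\beta h(D_{x\beta}),\qquad p_{x\beta}:=h'(D_{x\beta})\in[0,1].
\]
Note that $h(z)\ge\max\{0,z-1/(2\lambda)\}$ for all $z$. We call $p_{x\beta}$ the \emph{price} of $\beta$ at $x$. Let $\tau_x$ be the number of edges of $x$ processed so far, and let $\Phi_x:=\exp(\lambda\Psi_x-4\lambda^2\tau_x)$.

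\begin{center}
\fbox{\parbox{0.88\textwidth}{$\textsc{Select}(x,y,O)$: Compute some $\theta\in[0,1]$ within $\lambda$ of $\Phi_x/(\Phi_x+\Phi_y)$. Return a block $\beta\in O$ that minimizes $\theta p_{x\beta}+(1-\theta)p_{y\beta}$.}}
\end{center}

\subsection{Analysis}

\paragraph{Analysis overview.} By Lemma~\ref{lem:stages}, the algorithm can fail only if Line~\ref{line:offer} finds fewer than $M$ blocks. A block becomes full for one of two reasons: it was an option unusually often, or it was selected unusually often when offered. The phases make the first kind rare on every input. The potential $\Psi_x$ counts the second kind. The next two lemmas make this precise.

\begin{lemma}[Few Full Blocks Lemma]\label{lem:full}
Run Algorithm~\ref{alg} with good names and an arbitrary selection rule. If an edge joining $x$ and $y$ arrives while $\Psi_x,\Psi_y\le8\lambda d$, then Line~\ref{line:offer} finds $M$ blocks.
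\end{lemma}

The second lemma concerns only \textsc{Select} and the updates to $D$. We state it for general parameters, because we will use it twice.

\begin{lemma}[Balancing Lemma]\label{lem:balance}
Let $1/\lambda\ge4$ be an integer. Consider any sequence of calls to \textsc{Select} on a set of $N$ nodes, where each call has two distinct nodes and $M$ blocks, and each node is in at most $d$ calls. Then at all times, every node satisfies
\[
\Psi_x\le4\lambda d+\frac{\log N}{\lambda}.
\]
Each call, with its updates, takes $O(M)$ time, given a table of $O(\lambda^{-1}\log\lambda^{-1})$ entries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
There are at most $nq$ nodes. The assumption on $\Delta$ gives $d\ge\log(nq)/(4\lambda^2)$, so Lemma~\ref{lem:balance} yields $\Psi_x\le8\lambda d$ throughout. By Lemma~\ref{lem:full}, the algorithm never fails. By \eqref{eq:colors}, it uses at most $(1+7\eps)(1+\eps)(1+2\eps)\Delta\le(1+12\eps)\Delta$ colors.

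A vertex stores its phases, the counters of its current node, and the data of Lemma~\ref{lem:stages}. This is $O(B+Jd)=O(\eps\Delta)$ words. Its phases form a string of $Bt$ bits, which fits in $\poly(1/\eps)$ words. This string is the XOR of at most $\ell+1$ precomputed strings, and we compute it when the vertex first appears. Resetting counters, listing options and selecting a block take $O(B)$ time. Finding the color takes $O(\log\Delta)$ time.
\end{proof}

\subsection{Few Full Blocks: Proof of Lemma~\ref{lem:full}}

\begin{lemma}\label{lem:counts}
Suppose the names are good. Let $e,e'$ be edges of a node $x$. Then
\[
|A_x|\le(1+\eta)qP\qquad\text{and}\qquad(1-\eta)P\le|O_e|\le(1+\eta)P.
\]
If the other endpoints of $e$ and $e'$ have different names, then $|O_e\cap O_{e'}|\le(1+\eta)P/q$.
\end{lemma}
\begin{proof}
Take $k\le3$ vertices with distinct names. Their vectors $(1,\mathrm{name}(v))$ are linearly independent: a sum of one or three of them has first coordinate $1$, and a sum of two is nonzero. Hence every nonempty XOR of the $kt$ bits of their phases is a nonzero linear form in $T_\beta$, and has bias at most $\gamma$ over a uniform $\beta$. By Fourier inversion, any $k$ prescribed phases occur for a fraction $q^{-k}\pm\gamma$ of the blocks. This lies within $(1\pm\eta)q^{-k}$.

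Fix a stage $j$ at $x$. For a block in this stage, membership in $A_x$ prescribes one phase, membership in $O_e$ prescribes two, and membership in $O_e\cap O_{e'}$ prescribes three. All prescribed values lie in $\{0,\dots,q-1\}$. Summing over $j$ gives $(1\pm\eta)BJq^{-k}$ blocks for $k=1,2,3$, respectively.
\end{proof}

Fix a node $x$ and a moment at which $r\le d$ of its edges have been processed. Let $Y_\beta$ be the number of these edges that have $\beta$ as an option. Call $\beta$ \emph{popular} if $Y_\beta>(1+\eps)d/q$.

\begin{lemma}\label{lem:popular}
If the names are good, at most $\eps P/2$ blocks are popular.
\end{lemma}
\begin{proof}
We have $\sum_\beta Y_\beta=\sum_e|O_e|\ge(1-\eta)rP$ and $\sum_\beta Y_\beta^2=\sum_{e,e'}|O_e\cap O_{e'}|$. At most $r\mu$ ordered pairs $(e,e')$, including those with $e=e'$, lead to equal names. Each of them contributes at most $2P$. Every other pair contributes at most $(1+\eta)P/q$. Since all options are active,
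\begin{align*}
\sum_{\beta\in A_x}\Big(Y_\beta-\frac rq\Big)^2
&\le2r\mu P+\big[(1+\eta)-2(1-\eta)+(1+\eta)\big]\frac{r^2P}{q}
\le2d\mu P+\frac{4\eta d^2P}{q}.
\end{align*}
A popular block contributes at least $(\eps d/q)^2$ to this sum. So the number of popular blocks is at most
\[
\Big(\frac{2\mu q^2}{\eps^2d}+\frac{4\eta q}{\eps^2}\Big)P\le\Big(\frac\eps4+\frac\eps4\Big)P,
\]
where we used $q=\eps^{-2}$, $d\ge\eps^2\Delta$, $\mu\le\eps^9\Delta/8$ and $\eta=\eps^5/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
Let $\beta$ be full at $x$ but not popular. It was selected $b$ times and offered at most $Y_\beta$ times. As $\eps\le1/16$,
\[
D_{x\beta}\ge b-\frac{(1+\eps)d}{qM}\ge(1+6\eps)m-\frac{1+\eps}{1-3\eps}\,m\ge\eps m .
\]
By \eqref{eq:large}, $h(D_{x\beta})\ge\eps m/2$. The number of such blocks is thus at most
\[
\frac{2\Psi_x}{\eps m}\le\frac{16\lambda d}{\eps m}=\frac{16\lambda qP}{\eps}=\frac{\eps P}{2}.
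\]
With Lemma~\ref{lem:popular}, at most $\eps P$ blocks are full at $x$. The same holds at $y$. The arriving edge therefore has at least $(1-\eta)P-2\eps P\ge(1-3\eps)P$ options that are full at neither node. This number is an integer, so it is at least $M$.
\end{proof}

\subsection{Balanced Selection: Proof of Lemma~\ref{lem:balance}}

Consider a call $(x,y,O)$. For $\beta\in O$, put
\[
g_{x\beta}:=p_{x\beta}-\frac1M\sum_{\beta'\in O}p_{x\beta'}\in[-1,1].
\]
These numbers average to zero over $O$. The derivative $h'$ is $\lambda$-Lipschitz, and the vector $\one_{\{\beta\}}-\one_O/M$ has squared norm $1-1/M$. Hence selecting $\beta$, by any rule, gives a new value
\begin{equation}\label{eq:step}
\Psi'_x\le\Psi_x+g_{x\beta}+\lambda/2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Let $\theta^*:=\Phi_x/(\Phi_x+\Phi_y)$. A minimum is at most the average, so the selected block satisfies $\theta g_{x\beta}+(1-\theta)g_{y\beta}\le0$. Consequently, $\theta^*g_{x\beta}+(1-\theta^*)g_{y\beta}\le2\lambda$.

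Using \eqref{eq:step}, $\lambda\le1/4$, and $e^z\le1+z+z^2$ for $|z|\le1$, we obtain
\[
\Phi'_x\le\Phi_x\,e^{-4\lambda^2}\big(1+\lambda g_{x\beta}+2\lambda^2\big),
\]
and likewise for $y$. Adding the two inequalities,
\[
\Phi'_x+\Phi'_y\le(\Phi_x+\Phi_y)\,e^{-4\lambda^2}(1+4\lambda^2)\le\Phi_x+\Phi_y .
\]
So $\sum_x\Phi_x$ never exceeds its initial value $N$. Thus $\lambda\Psi_x-4\lambda^2d\le\log N$ for every $x$, as claimed.

For the implementation, we store the integers $MD_{x\beta}$ and $2M^2\Psi_x/\lambda$ exactly. We have $\theta^*=\sigma(\lambda z)$, where $\sigma(w):=1/(1+e^{-w})$ is $\frac14$-Lipschitz and $z:=\Psi_x-\Psi_y-4\lambda(\tau_x-\tau_y)$. Rounding $z$ to an integer changes $\sigma(\lambda z)$ by at most $\lambda/4$. So does truncating it to absolute value at most $\lceil\lambda^{-1}\log(4/\lambda)\rceil$. For each remaining value of $z$, the table holds a multiple of $\lambda/2$ in $[0,1]$ within $\lambda/2$ of $\sigma(\lambda z)$. This gives $\theta$, and all other operations are exact integer arithmetic.
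\end{proof}

\subsection{Matching the Speed of Greedy: Proof of Theorem~\ref{thm:det}(b)}

In this subsection $\eps$ is fixed. We reduce the degree to $O(\log n)$ by splitting, after which the state of a vertex fits in a few words. We begin with the second step.

\begin{lemma}\label{lem:pack}
If $\Delta=O(\log n)$ and $\ell=\Theta(\Delta)$, then Algorithm~\ref{alg} can be implemented in $O(\log\Delta)$ worst-case time per edge, after $\sqrt n\cdot\poly(\log n)$ preprocessing time.
\end{lemma}
\begin{proof}
We may assume that $n$ exceeds any given constant. A $\gamma$-biased multiset spans its ambient space, so $B\ge\ell$. Hence $B=\Theta(\Delta)$ and $b=O(1)$.

A vertex keeps one record for each block $\beta$. It holds the phase, a bit mask of the colors used in $\beta$, and the integers $N_{x\beta}$ and $MD_{x\beta}$ for the current node. A record has $O(\log\Delta)$ bits, so all records together have $O(\log n\log\Delta)$ bits. Group them into $O(\log\Delta)$ chunks of at most $\frac18\log_2n$ bits each.

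An edge is handled by a constant number of scans over the records of its two endpoints. The scans reset counters at a new epoch, identify $O$, select $\beta$, update the counters and potentials, and take a color from the masks. A scan reads and rewrites the pairs of records in order. It carries $O(\log\Delta)$ bits of state: the two epochs, $\theta$, its position, the best block so far, and a constant number of counts and partial sums. Its effect on a pair of chunks is therefore a function of $\frac14\log_2n+O(\log\log n)$ bits, which we tabulate. Each scan then takes $O(\log\Delta)$ lookups.

Finally, the initial records of a vertex are an affine function over $\F_2$ of its name. Cut the name into $O(1)$ pieces of at most $\frac12\log_2n$ bits, and tabulate the contribution of each piece. The initial records are then the XOR of $O(1)$ table entries, each of $O(\log\Delta)$ words.
\end{proof}

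\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
Let $\Delta^*:=C\eps^{-40}\log n$ and $\Delta_0:=\Delta$. Suppose a graph has maximum degree at most $\Delta_i>4\Delta^*$. We split it online into two subgraphs by Lemma~\ref{lem:balance}. The nodes are its vertices, the blocks are the two subgraphs, $M=2$, and $1/\lambda=\lceil\sqrt{\Delta_i/\log n}\rceil$. Then
\[
D_{v\beta}\le\Psi_v+\frac1{2\lambda}\le4\lambda\Delta_i+\frac{\log n+1/2}{\lambda}\le7\sqrt{\Delta_i\log n}.
\]
So both subgraphs have maximum degree at most $\Delta_{i+1}:=\lfloor\Delta_i/2+7\sqrt{\Delta_i\log n}\rfloor$, which lies in $[\Delta_i/2,3\Delta_i/4]$.

Split recursively until the first level $k$ with $\Delta_k\le4\Delta^*$. Then $k=O(\log\Delta)$ and $\Delta_k\ge\Delta^*$. Since the $\Delta_i$ decrease geometrically,
\[
2^k\Delta_k\le\Delta\prod_{i<k}\Big(1+14\sqrt{\frac{\log n}{\Delta_i}}\Big)\le\Delta\exp\Big(O\Big(\sqrt{\frac{\log n}{\Delta^*}}\Big)\Big)\le(1+\eps)\Delta .
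\]
Color each of the $2^k$ final subgraphs by Algorithm~\ref{alg}, with its own palette. This uses at most $(1+12\eps)(1+\eps)\Delta$ colors. An edge takes $O(1)$ time per level, and $O(\log\Delta_k)$ time in its final subgraph by Lemma~\ref{lem:pack}. As $\Delta\le n$, the tables for splitting can also be built in time $\sqrt n\cdot\poly(\log n)$.
\end{proof}

\section{Randomized (Oblivious) Online Edge Coloring}\label{sec:rand}

\subsection{Reaching the Randomized Threshold}

\begin{theorem}\label{thm:rand}
There is an absolute constant $C'$ such that, for every fixed $\eps\in(0,1)$ and all $\Delta\ge C'\eps^{-49}\sqrt{\log n}$, a randomized online algorithm edge-colors obliviously generated graphs using $(1+\eps)\Delta$ colors with probability at least $1-1/n$. It takes $O(\log\Delta)$ worst-case time per edge, after $\sqrt n\cdot\poly(\log n)$ preprocessing time.
\end{theorem}

By Theorem~\ref{thm:det}(b), we may assume that $\Delta=O(\log n)$. The analysis of Section~\ref{sec:det} depends on $n$ in two places: the length of the names and the Balancing Lemma. We change both.

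\paragraph{The algorithm.} Each vertex draws a uniformly random name of $\ell:=\lfloor\eps^{40}\Delta/C_0\rfloor$ bits. An edge whose endpoints have the same name is colored greedily from a separate palette of $2\mu\le\eps\Delta$ colors. All other edges form the input to Algorithm~\ref{alg}, run with the following selection rule.

Each node $x$ keeps a number $R_x$, initially zero. It is \emph{bad} if $R_x\ge\lambda d$.
\begin{itemize}
\item If neither $x$ nor $y$ is bad, select $\beta\in O$ uniformly at random. Add $g_{x\beta}$ to $R_x$ and $g_{y\beta}$ to $R_y$.
\item Otherwise, take a bad node among $x$ and $y$, and select the block of $O$ with the lowest price at that node. Leave $R_x$ and $R_y$ unchanged.
\end{itemize}
If Line~\ref{line:offer} ever fails, the process stops.

\begin{lemma}\label{lem:names}
With probability at least $1-n^{-2}$, no vertex has $\mu$ neighbors with a common name.
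\end{lemma}
\begin{proof}
The failure probability is at most $n\cdot2^\Delta\cdot2^{-\ell(\mu-1)}$. We have $\ell(\mu-1)=\Omega(\eps^{49}\Delta^2)$, which is at least $\Delta+3\log_2n$ for large enough $C'$.
\end{proof}

Condition on names with this property. The edges between equal names form a graph of maximum degree less than $\mu$, so greedy succeeds on them. The names are good for the remaining edges. Since the adversary is oblivious, the nodes and the edges joining them are now fixed.

\begin{lemma}[Few Bad Neighbors Lemma]\label{lem:bad}
With probability at least $1-n^{-2}$, every node has at most $\lambda d$ neighbors that ever become bad.
\end{lemma}
\begin{proof}
Let $r:=\lceil\lambda d\rceil$, and fix a set $U$ of $r$ nodes. The numbers $g_{x\beta}$ average to zero over $O$, so $\sum_{x\in U}R_x$ is a martingale. It changes only at the at most $rd$ edges that meet $U$, and by at most $2$ each time. The value $R_x$ is frozen once $x$ is bad. So if all nodes of $U$ become bad, the martingale ends at a value of at least $r\lambda d$. By Azuma's inequality, this has probability at most
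\[
\exp\big(-r\lambda^2d/8\big)\le\exp\big(-\lambda^3d^2/8\big)\le\exp\big(-\eps^{16}\Delta^2/2^{18}\big).
\]
At most $nq\cdot2^d$ sets $U$ lie in the neighborhood of a node. For large enough $C'$, a union bound over them proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Assume that the events of Lemmas~\ref{lem:names} and~\ref{lem:bad} hold. Fix a node $x$ and any moment, and sum $g_{x\beta}$ over the selections made for its edges.

The random selections contribute $R_x\le\lambda d+1$. Selections made by the price at $x$ contribute at most $0$. Every other selection was made by the price at a bad neighbor of $x$. The graph is simple, so there are at most $\lambda d$ of these, and each contributes at most $1$. By \eqref{eq:step} and $\lambda d\ge1$,
\[
\Psi_x\le(\lambda d+1)+\lambda d+\lambda d/2\le8\lambda d .
\]
By Lemma~\ref{lem:full}, the algorithm never fails. It uses at most $(1+13\eps)\Delta$ colors.

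The proof of Lemma~\ref{lem:pack} applies to the new selection rule. A scan now carries a random index in $\{1,\dots,M\}$ or a value $\theta\in\{0,1\}$, and it also sums the prices over $O$.
\end{proof}

\subsection{Using Little Memory}

With random phases, an edge can pick a random option without consulting any counters. We can then make the epochs very short, so that a vertex has few colors to remember.

\begin{theorem}\label{thm:mem}
There is an absolute constant $C''$ such that, for all $\eps\in(0,1)$ and $\Delta\ge C''\eps^{-7}\log^2n$, a randomized online algorithm edge-colors obliviously generated graphs using $(1+\eps)\Delta$ colors with probability at least $1-1/n$. It stores $O(\eps^{-5/2}\sqrt\Delta\log n)$ words per vertex. After $\widetilde O(\sqrt\Delta)$ preprocessing time, it takes $O(\log n)$ worst-case time per edge, independently of $\eps$.
\end{theorem}

\paragraph{The algorithm.} Let $k:=\lceil5\log_2n\rceil$ and $Q:=\sqrt{\eps^3\Delta/(15k\log n)}$. Take a prime $q\in[Q/2,Q]$. For large enough $C''$, we have $J^2\le q\le\eps\Delta/2$. We use the framework of Section~\ref{sec:blocks} with $B:=kq^2$ blocks, indexed by triples $(i,\xi,\zeta)\in\{1,\dots,k\}\times\F_q^2$. Then
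\[
m=\frac{d}{Jkq}\ge\frac{\Delta}{Jkq^2}\ge\frac{15\log n}{\eps^2},
\]
and we set $b:=\lceil(1+\eps)m\rceil\le(1+2\eps)m$.

Each vertex $v$ draws independent uniform \emph{labels} $a_{vi},c_{vi}\in\F_q$ for $1\le i\le k$. Its phases are
\[
\pi_v(i,\xi,\zeta):=(\xi+a_{vi}\zeta+c_{vi})\bmod q .
\]
Exactly $Jkq$ blocks are active at each node.

Suppose that $\{u,v\}$ arrives in epoch $s_u$ of $u$ and epoch $s_v$ of $v$. Choose $i$ uniformly among the indices with $a_{ui}\ne a_{vi}$, and fail if there is none. Choose $j\in\{1,\dots,J\}$ uniformly. Assign the edge to the unique block $\beta=(i,\xi,\zeta)$ with
\[
\pi_u(\beta)=s_u+J-j,\qquad\pi_v(\beta)=s_v+j-1 .
\]
Its stages are $j$ and $J+1-j$, so it is an option. Color the edge by Lemma~\ref{lem:stages}.

\begin{proof}[Proof of Theorem~\ref{thm:mem}]
The probability that some edge has no valid index is at most $n^2q^{-k}\le n^{-3}$.

Fix a node $x=(u,s)$ and condition on the labels of $u$. The block of an edge $\{u,v\}$ of $x$ depends only on the labels of $v$ and on the edge's own random choices. So the blocks of different edges of $x$ are independent.

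Given that a valid index exists, $i$ is uniform by symmetry. The stage at $x$ is uniform and independent of $i$. Given these and $a_{vi}$, the coordinate $\zeta$ is a nonconstant affine function of $c_{vi}$, so it is uniform too. These three values determine the block among the $Jkq$ active ones. Thus each active block is chosen with probability at most $1/(Jkq)$, and the final value of $N_{x\beta}$ has mean at most $m$. By Chernoff's bound,
\[
\Pr[N_{x\beta}>b]\le\exp(-\eps^2m/3)\le n^{-5}.
\]
There are at most $nq\cdot Jkq\le n\Delta\le n^2$ pairs of a node and an active block. Hence the hypothesis of Lemma~\ref{lem:stages} holds with probability at least $1-2n^{-3}$. By \eqref{eq:colors}, the algorithm uses $(1+O(\eps))\Delta$ colors.

Each vertex stores $O(k+Jd)=O(\eps^{-5/2}\sqrt\Delta\log n)$ words. Drawing and comparing labels takes $O(k)$ time. Solving the two linear equations takes $O(\log q)$ time, and finding the color takes $O(\log\Delta)$ time. The only preprocessing is finding the prime $q$.
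\end{proof}

Taking the smallest permitted $\eps$ gives $\Delta+O(\Delta^{6/7}\log^{2/7}n)$ colors, still in $O(\log n)$ time per edge.

\end{document}
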